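\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{questB}{Question B}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:nocover}}
\newtheorem*{introC}{Theorem \ref{thm:counter}}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\gB}{\mathfrak B}
\newcommand{\gU}{\mathfrak U}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Supp}{\operatorname{Supp}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Lagrangian tori and fibrations on symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

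\begin{document}

\begin{abstract}
We settle the strong form of Beauville's question for compact K\"ahler varieties with symplectic singularities. A Lagrangian torus in the regular locus is always a fibre of a holomorphic Lagrangian fibration on a quasi-\'etale cover. No cover is needed for irreducible symplectic varieties or for primitive symplectic fourfolds. In every even dimension at least six there are primitive symplectic varieties for which the cover cannot be avoided.
\end{abstract}

\subjclass[2020]{14J42, 53C26, 14D06, 32G10.}
\keywords{symplectic variety, Lagrangian torus, Lagrangian fibration}
\maketitle

\section{Introduction}

Let $X$ be a \emph{symplectic variety}, by which we mean a connected normal compact K\"ahler space with a holomorphic symplectic form $\sigma$ on $X_\reg$ that extends to a resolution of singularities \cite{Be00}. Two singular analogues of hyperk\"ahler manifolds are in use. One calls $X$ \emph{primitive} if $H^1(X,\ko_X)=0$ and $H^0(X_\reg,\Omega^2)=\IC\sigma$. One calls $X$ \emph{irreducible} if $\sigma$ generates the algebra of holomorphic forms on the regular locus of every quasi-\'etale cover. The first class carries the moduli theory \cite{BL}, and the second, smaller one appears in the decomposition theorem \cite{BGL}.

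We study the following question, which Beauville raised for hyperk\"ahler manifolds \cite[Sect.~1.6]{Be11}.

\begin{questB}
Given a Lagrangian torus $L\subset X_\reg$, does there exist a Lagrangian fibration on $X$ having $L$ as a fibre?
\end{questB}

The \emph{weak form} asks for a meromorphic fibration and the \emph{strong form} for a holomorphic one. For hyperk\"ahler manifolds both answers are known to be positive. Greb, Lehn and Rollenske treated non-projective manifolds \cite{GLR13} and proved the strong form in dimension four \cite[Thm.~5.1]{GLR14}, where Amerik independently obtained the weak form \cite{Am}. Hwang and Weiss proved the weak form in all dimensions \cite{HW}, and Matsushita deduced the strong form from it \cite{Ma}. For projective symplectic manifolds that are merely simply connected, \cite[Thm.~1.1]{HW} provides a hypersurface disjoint from a deformation of $L$.

Our main result assumes neither smoothness, nor irreducibility, nor simple connectedness. Projectivity and $\IQ$-factoriality are not needed either. Let $d(X,L)$ be the number of deformations of $L$ through a general point of $X$.

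\begin{introA}
Let $X$ be a symplectic variety and $L\subset X_\reg$ a Lagrangian torus. Then there are a quasi-\'etale cover $X'\to X$ of degree $d(X,L)$ and a holomorphic Lagrangian fibration on $X'$ with a smooth fibre that maps isomorphically onto $L$.
\end{introA}

In particular, the weak and the strong form of Question B are always equivalent. In three cases the cover is trivial.

\begin{introB}
Let $X$ be a symplectic variety and $L\subset X_\reg$ a Lagrangian torus. Assume that $X_\reg$ has no non-trivial connected finite \'etale cover, or that $X$ is irreducible, or that $X$ is primitive of dimension four. Then $L$ is a smooth fibre of a holomorphic Lagrangian fibration on $X$.
\end{introB}

Thus the theorem of \cite{GLR14} holds for all primitive symplectic fourfolds. In view of the smooth case one would expect the restriction on the dimension to be superfluous. It is not.

\begin{introC}
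For every $n\geq3$ there is a projective primitive symplectic variety $X$ of dimension $2n$ with terminal quotient singularities, and a Lagrangian torus $L\subset X_\reg$ that is not a fibre of any meromorphic Lagrangian fibration. For $n=3$ one can choose $X$ of Picard number one, so that $X$ has no almost holomorphic Lagrangian fibration at all.
\end{introC}

Let us describe the proof and its sources. Section~\ref{sec:inter} adapts the monodromy argument of Hwang and Weiss to our setting; the ideas there are theirs, and we quote their group-theoretic theorem. In Section~\ref{sec:holo} we pass from almost holomorphic to holomorphic fibrations. In \cite{GLR14,Ma} this step rests on the structure of flops of smooth symplectic varieties. We use instead an identity for the volume of a one-parameter family of Lagrangian cycles, Lemma~\ref{lem:volume}. In Section~\ref{sec:prod} we treat the factors of the decomposition theorem, deforming the pair $(X,L)$ as in \cite{GLR13}, and show that Lagrangian tori in a product of such factors are products. The first two theorems are proved in Section~\ref{sec:main}, and the counterexamples are constructed in Section~\ref{sec:ex}.

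\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Symplectic varieties}
Throughout, $X$ is a symplectic variety of dimension $2n$ and $\omega$ is a K\"ahler form on $X$, or its class. We often omit pullbacks from the notation. The singularities of $X$ are canonical, hence rational \cite{Be00}, and holomorphic forms on $X_\reg$ extend to resolutions \cite{KS}. Resolutions are taken to be K\"ahler and to be isomorphisms over the regular locus. Quasi-\'etale covers of $X$ correspond to connected finite \'etale covers of $X_\reg$, and are again symplectic varieties. We write $\hat\pi_1$ for the profinite completion of $\pi_1$.

A \emph{Lagrangian fibration} is a holomorphic map $f\colon X\to B$ onto a normal space whose fibres are connected of pure dimension $n$ and whose general fibre is Lagrangian. A fibre is \emph{smooth} if it lies in $X_\reg$ and over $B_\reg$, and $f$ is a submersion along it.

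\begin{theo}[\cite{BGL}]\label{thm:decomp}
There is a Galois quasi-\'etale cover $T\times X_1\times\dots\times X_k\to X$, where $T$ is a complex torus and the $X_i$ are primitive with $\hat\pi_1(X_{i,\reg})=1$. On it, $\sigma=\sigma_0+\dots+\sigma_k$ is a sum of symplectic forms on the factors.
\end{theo}

\begin{proof}
By \cite[Thm.~A]{BGL}, some quasi-\'etale cover is a product of a torus and of irreducible Calabi--Yau and irreducible symplectic varieties. Only the torus has $1$-forms, so $\sigma$ splits as a sum. Its non-degeneracy excludes Calabi--Yau factors of dimension at least three. By \cite[Sect.~3]{BGL} we may replace each $X_i$ by a maximally quasi-\'etale cover, so that finite \'etale covers of $X_{i,\reg}$ extend to \'etale covers of $X_i$. The connected ones all have $\chi(\ko)=\frac12\dim X_i+1$, and so have degree one. Passing to the Galois closure now only changes $T$ by an isogeny.
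\end{proof}

\begin{lem}\label{lem:small}
Let $D$ be a Weil divisor on $X$. There is a small projective modification $\mu\colon X^-\to X$ with $X^-$ normal, which is an isomorphism wherever $D$ is Cartier, such that the strict transform $D^-$ is $\IQ$-Cartier and $-D^-$ is $\mu$-ample.
\end{lem}

\begin{proof}
Take the relative Proj of $\bigoplus_{m\geq0}\ko_X(-mD)$. This algebra is locally finitely generated. Indeed, locally on $X$ there is a small $\IQ$-factorialisation \cite[Thm.~1.24]{Fn}. On it the canonical class is trivial and $-D$ is linearly equivalent to an effective divisor. A small multiple of this divisor defines a klt pair, and relative log canonical algebras of klt pairs are locally finitely generated \cite[Thm.~1.18]{Fn}.
\end{proof}

Note that $X^-$ is again a symplectic variety, primitive if $X$ is, and that $X^-_\reg\setminus X_\reg$ has codimension at least two.

\subsection{Primitive symplectic varieties}
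Let $X$ be primitive. We use the following results of Bakker and Lehn \cite[Sects.~3--5]{BL}.
\begin{enumerate}
\item[(P1)] $H^2(X,\IQ)$ injects into the cohomology of a resolution and is a pure Hodge structure with $H^{2,0}=\IC\sigma$. It carries a non-degenerate rational quadratic form $q$ of signature $(3,b_2-3)$ with $q(\sigma)=0$, $q(\sigma,\bar\sigma)>0$, $q(\omega)>0$ and $H^{1,1}=\langle\sigma,\bar\sigma\rangle^\perp$. The Fujiki relation $\int_X\alpha^{2n}=c\,q(\alpha)^n$ holds with $c>0$.
\item[(P2)] The Kuranishi space of locally trivial deformations of $X$ is smooth and parametrises primitive symplectic varieties. The period map identifies it with the germ at $[\sigma]$ of the quadric $\{q=0\}\subset\IP H^2(X,\IC)$.
\item[(P3)] If $\alpha\in H^2(X,\IC)$ and $q(\alpha)=0$, then $\alpha^{n+1}=0$.
\end{enumerate}
In the smooth case (P3) goes back to Bogomolov and Verbitsky. Locally trivial families are locally topologically trivial over the base, compatibly with the regular loci \cite{AV}.

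Let $\delta$ be the class of an effective $\IQ$-Cartier divisor $D\neq0$. By the Fujiki relation, $q(\delta,\omega)$ and $q(\delta)$ are positive multiples of $\int\delta\omega^{2n-1}$ and $\int\delta^2(\sigma\bar\sigma)^{n-1}$, respectively. Hence $q(\delta,\omega)>0$. Moreover $q(\delta)\geq0$ if $D$ is \emph{mobile}, that is, linearly equivalent to an effective divisor with which it has no component in common.

\begin{lem}\label{lem:large}
Let $X$ be primitive and $D\neq0$ an effective Weil divisor. Every compact analytic subset $W\subset X$ disjoint from $D$ has dimension at most $n$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:small} we may assume that $D$ is $\IQ$-Cartier, with class $\delta\neq0$. Suppose that $W$ is irreducible of dimension $m>n$. The polynomial $P(\alpha)=\int_W\alpha^m$ is non-zero, vanishes on $\{q=0\}$ by (P3), and satisfies $P(\alpha+t\delta)=P(\alpha)$. For general $\alpha$ we have $q(\alpha,\delta)\neq0$, so $q(\alpha+t\delta)=0$ for some $t\in\IC$. Thus $P=0$, a contradiction.
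\end{proof}

\subsection{Deformations of Lagrangian tori}\label{sec:deform}
For compact K\"ahler ambient manifolds the next lemma is due to Voisin \cite{Vo}. We need it for $X_\reg$, so we include a proof.

\begin{lem}\label{lem:deform}
Let $(Y_s,\sigma_s)_{s\in\Sigma}$ be a holomorphic family of symplectic manifolds, not necessarily compact, over a smooth germ $(\Sigma,0)$. Let $L\subset Y_0$ be a Lagrangian torus such that $\sigma_s$ induces the zero class in $H^2(L,\IC)$ for all $s$. Then the relative Douady space is smooth over $\Sigma$ at $[L]$, of relative dimension $\dim L$. Near $[L]$ it parametrises Lagrangian tori, and the universal family maps isomorphically onto a neighbourhood of $L$ in the total space.
\end{lem}

\begin{proof}
Call a deformation $L_A$ over an Artin local $\ko_\Sigma$-algebra $A$ Lagrangian if it is locally given by $p=0$ in relative Darboux coordinates $(p,z)$. We show that it lifts along any small extension $A'\to A$ with kernel $J$.

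By the Poincar\'e lemma, Darboux coordinates lift to $A'$. On a good cover of $L$ we thus get local lifts $L_a=\{p^a=0\}$ and primitives $\theta_a=\sum_\nu p^a_\nu\,dz^a_\nu$ of $\sigma$. Write $\theta_a-\theta_b=df_{ab}$ with $f_{ab}|_{L_A}=0$. The form $df_{ab}$ vanishes at the points of $L$. Hence $f_{ab}$ has the same restriction $g_{ab}\in\ko_L\otimes J$ to every local lift of $L_A$. The $1$-form $dg_{ab}=\theta_a|_{L_b}$ is the difference of $L_b$ and $L_a$ in $N_L\otimes J\cong\Omega^1_L\otimes J$.

The constants $g_{ab}+g_{bc}+g_{ca}=f_{ab}+f_{bc}+f_{ca}$ represent the class of $\sigma$ in $H^2(L,A')\supset H^2(L,J)$, which is zero. After subtracting constants, $(g_{ab})$ is therefore a cocycle. As $H^1(L,\IC)\to H^1(L,\ko_L)$ is onto, $dg_{ab}=dg_a-dg_b$ for suitable functions $g_a$. Moving $L_a$ by $dg_a$ gives a global Lagrangian lift. Any other lift differs from this one by a global holomorphic $1$-form. Such a form is closed, so all lifts are Lagrangian.

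By induction on the length, all deformations are Lagrangian and unobstructed. The remaining assertions follow because $N_L\cong\Omega^1_L$ is trivial and exact holomorphic forms on a torus vanish.
\end{proof}

Now let $L\subset X_\reg$ be a Lagrangian torus. By the lemma, $L$ has a \emph{fibred neighbourhood}, that is, one that is fibred over a ball by the small deformations of $L$. The Barlet space of $X$ is smooth at $[L]$. Let $\gB$ be the normalisation of its component through $[L]$, which is compact \cite{Fk}, and let $\gU$ be the normalised graph of the universal family:
\[
\gB\xleftarrow{\ \pi\ }\gU\xrightarrow{\ \epsilon\ }X .
\]
The cycles $L_b$, $b\in\gB$, are called \emph{members}. The fibres of $\pi$ are connected of pure dimension $n$, and map finitely onto the supports of the members.

As in \cite[Lem.~3.1]{GLR13} we obtain the following picture. The members that are submanifolds of $X_\reg$ of multiplicity one form a dense Zariski-open subset $\gB^\circ$. We call them \emph{smooth members}. They are Lagrangian tori isotopic to $L$, and $\epsilon$ is \'etale on $\gU^\circ=\pi^{-1}(\gB^\circ)$. Over $X^\circ=X\setminus\epsilon(\gU\setminus\gU^\circ)\subset X_\reg$ the map $\epsilon$ is a connected finite \'etale cover. Its degree is $d=d(X,L)$. This number does not change under the modifications of Lemma~\ref{lem:small}.

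\begin{rem}\label{rem:mero}
If $L$ is a fibre of a meromorphic Lagrangian fibration, in the sense of \cite[Sect.~2.2]{GLR14}, then $d=1$. Indeed, nearby general fibres are compact connected $n$-dimensional subvarieties of a fibred neighbourhood, hence members. So the general fibres are the general members.
\end{rem}

\begin{lem}\label{lem:moishezon}
Assume that $d=1$, and that no non-zero holomorphic $2$-form on $X_\reg$ has the tangent spaces of all smooth members in its kernel. Then $\gB$ is Moishezon, and there is a mobile effective divisor $D\neq0$ disjoint from the general member.
\end{lem}

The second hypothesis is automatic when $X$ is primitive.

\begin{proof}
Pulling back along $\pi\circ\epsilon^{-1}$, we see that a smooth K\"ahler model of $\gB$ has no holomorphic $2$-forms. By Kodaira's criterion it is projective. Let $D$ be the transform in $X$ of a general very ample divisor. The fibres of $\epsilon$ are connected and $\epsilon$ is \'etale on $\gU^\circ$, so a smooth member meets no other member. Hence $D$ misses the general member.
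\end{proof}

\begin{lem}\label{lem:isotropic}
Let $X$ be primitive, and let $G$ be a compact K\"ahler manifold mapping generically finitely onto a component of a member. Then $\sigma\in H^2(X,\IC)$ pulls back to zero on $G$.
\end{lem}

\begin{proof}
The pullback is the class of a holomorphic $2$-form, so we may assume $n\geq2$. The member is homologous to $L$, so $\sigma\bar\sigma\omega^{n-2}$ has integral zero over it. Each component contributes a non-negative number, which vanishes only if the $2$-form does.
\end{proof}

\section{Intersections of Lagrangian tori}\label{sec:inter}

In this section $X$ is an arbitrary symplectic variety. We follow the strategy of \cite{HW}, arranged so that neither projectivity nor the singular locus plays a role.

\begin{prop}\label{prop:HW}
If $d>1$, then at least one of the following holds.
\begin{enumerate}
\item[(a)] Some prime divisor of $X$ is disjoint from the general member.
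\item[(b)] Some connected finite \'etale cover of $X_\reg$ of degree greater than one is trivial over $L$.
\end{enumerate}
\end{prop}

Fix a general point $x\in X^\circ$, with preimages $x_1,\dots,x_d\in\gU$ and members $L_1,\dots,L_d$ through it. Let $\pi_i\colon N_i\to V_i$ be a fibred neighbourhood of $L_i$ and put $W_i=\ker d\pi_i$. By generality, all $W_i\cap W_j$ have constant rank near $x$.

Let $G$ be the monodromy group of $\epsilon$ over $X^\circ$, which is transitive on $\{1,\dots,d\}$. Let $H_i\subset G$ be the image of $\pi_1(L_i\cap X^\circ,x)$; it fixes $i$. Over a dense Zariski-open subset of $\gB$, the map $\epsilon^{-1}(X^\circ)\to\gB$ is a topological fibre bundle with fibres $L_b\cap X^\circ$. Transporting fibres along paths gives $gH_ig^{-1}=H_{g(i)}$ for all $g\in G$.

\begin{theo}[{\cite[Thm.~2.4]{HW}}]\label{thm:group}
Let a finite group $G$ act transitively on $\{1,\dots,d\}$, where $d>1$. Let $H_i$ be subgroups such that $H_i$ fixes $i$ and $gH_ig^{-1}=H_{g(i)}$. Assume that $i$ and $j$ lie in different $\langle H_i,H_j\rangle$-orbits whenever $i\neq j$. Then $\langle H_1,\dots,H_d\rangle$ is not transitive.
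\end{theo}

To verify the hypothesis, fix $i\neq j$ and let $r<n$ be the rank of $W_i\cap W_j$ near $x$.

\begin{lem}\label{lem:integrable}
The distribution $W_i+W_j$ is integrable near $x$.
\end{lem}

\begin{proof}
Let $I$ be the connected component of $L_i\cap L_j$ through $x$. Along $I$, the intersection $W_i\cap W_j$ is the kernel of a map $T_{L_i}|_I\to N_{L_j}|_I$ of trivial bundles. This map is constant, so the kernel has dimension $r$ everywhere on $I$. Now $r$ is the generic value of this dimension on the component of $N_i\cap N_j$ containing $I$. Hence $(\pi_i,\pi_j)$ has constant rank near $I$. Its fibres $I_y$ there are compact K\"ahler manifolds with trivial tangent bundle $W_i\cap W_j$. So a neighbourhood of $I$ is fibred by isotropic tori.

On a tubular neighbourhood of $I$ write $\sigma=d\theta$ with a smooth form $\theta$, and consider the action variables $a(y)=[\theta|_{I_y}]\in H^1(I,\IC)$. A tangent vector $v$ at $y$ defines a holomorphic normal field $\tilde v$ along $I_y$, and $da(v)$ is the class of the holomorphic $1$-form $(\iota_{\tilde v}\sigma)|_{I_y}$. On a torus this class vanishes if and only if the form vanishes at $y$. Therefore $\ker da=(W_i\cap W_j)^\perp=W_i+W_j$.
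\end{proof}

\begin{lem}\label{lem:orbits}
The indices $i$ and $j$ lie in different $\langle H_i,H_j\rangle$-orbits.
\end{lem}

\begin{proof}
The germs of $(2n-r)$-dimensional complex submanifolds of $X_\reg$ form a complex manifold, which is Hausdorff by the identity theorem. Let $y_0$ be the germ at $x$ of the leaf of $W_i+W_j$. Let $Y$ be the connected component containing $y_0$, and $\iota\colon Y\to X_\reg$ the natural immersion.

Consider pairs $(y,u)\in Y\times\gU^\circ$ with $\iota(y)=\epsilon(u)$. Call such a pair \emph{adapted} if the germ $y$ is everywhere tangent to the fibres of a fibred neighbourhood of $L_{\pi(u)}$. In this case $y$ is a germ of $\epsilon(\pi^{-1}(C))$ for a small $(n-r)$-dimensional submanifold $C\subset\gB^\circ$ through $\pi(u)$, and $\pi^{-1}(C)$ embeds into $Y$ as an open subset. In particular $L_{\pi(u)}$ lifts to $Y$, and the lift varies continuously with $(y,u)$. By the identity theorem, being adapted is an open and closed condition.

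The pairs $(y_0,x_i)$ and $(y_0,x_j)$ are adapted. So we may view $L_i$ and $L_j$ as submanifolds of $Y$ through $y_0$, and every element of $\langle H_i,H_j\rangle$ is represented by a loop in $\iota^{-1}(X^\circ)$ based at $y_0$. Suppose that such an element maps $i$ to $j$. Lifting the loop to $\gU^\circ$ gives a path of adapted pairs from $(y_0,x_i)$ to $(y_0,x_j)$. Hence $L_i$ and $L_j$ are homologous in $Y$.

Let $\pi^{-1}(C)\subset Y$ be the neighbourhood of $L_i$ found above. Take a non-negative form of top degree on $C$ with compact support, positive at $[L_i]$. Its pullback extends by zero to a closed form $\tau$ on $Y$. As $n-r>0$, we have $\int_{L_i}\tau\wedge\omega^r=0$. On $L_j$ the form $\tau\wedge\omega^r$ is non-negative, and it is positive at $y_0$, where $L_j$ is submersive over $C$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:HW}]
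By Theorem~\ref{thm:group} and Lemma~\ref{lem:orbits}, the normal subgroup $N=\langle H_1,\dots,H_d\rangle$ of $G$ is proper. It defines a non-trivial connected Galois cover of $X^\circ$ with group $G/N$. This cover is trivial over $L_b\cap X^\circ$ for general $b$.

Assume that (a) fails, and let $D$ be a divisorial component of $X\setminus X^\circ$. Then some component of $\epsilon^{-1}(D)\cap\gU^\circ$ dominates $\gB$. Since $\epsilon$ is \'etale on $\gU^\circ$, generic smoothness shows that a general member meets $D$ transversally at a general point of $D$. Hence a small loop around $D$ has trivial image in $G/N$. The cover therefore extends to an \'etale cover of $X_\reg$. It is trivial over the general member, and by isotopy over $L$.
\end{proof}

\section{From almost holomorphic to holomorphic fibrations}\label{sec:holo}

Throughout this section $X$ is primitive.

\begin{prop}\label{prop:holo}
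If $d=1$, then $\epsilon$ is an isomorphism. Hence $\pi\circ\epsilon^{-1}$ is a holomorphic Lagrangian fibration with smooth fibre $L$.
\end{prop}

The proof is based on the following identity.

\begin{lem}\label{lem:volume}
Let $Z$ be a connected compact K\"ahler manifold of dimension $n+1$ with a surjective holomorphic map $h$ to a smooth curve. Let $g\colon Z\to X$ be a holomorphic map such that $g^*\sigma$ vanishes on the general fibre of $h$. Let $\delta\in H^{1,1}(X,\IR)$ be such that $g^*\delta$ is a linear combination of classes of components of fibres of $h$. Then
\begin{equation}\label{eq:volume}
q(\omega)\int_Z(\omega+t\delta)^{n+1}=q(\omega+t\delta)\int_Z\omega^{n+1}\qquad\text{for all }t .
\end{equation}
\end{lem}

\begin{proof}
By (P3) the polynomial $P(\alpha)=\int_Z\alpha^{n+1}$ on $H^2(X,\IC)$ factors as $P=q\,Q$. We have to show that $Q(\omega+t\delta)=Q(\omega)$. This is clear for $n=1$, so let $n\geq2$.

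At a general point the holomorphic $2$-form $g^*\sigma$ vanishes on a hyperplane. Hence $(g^*\sigma)^2=0$. For $\alpha\in H^{1,1}$, the left-hand side of
\[
P(\alpha+s\sigma+s'\bar\sigma)=\bigl(q(\alpha)+2ss'q(\sigma,\bar\sigma)\bigr)\,Q(\alpha+s\sigma+s'\bar\sigma)
\]
therefore has degree at most one in each of $s$ and $s'$. So the last factor does not depend on $s$ and $s'$. Comparing coefficients of $ss'$ gives
\begin{equation}\label{eq:Q}
2q(\sigma,\bar\sigma)\,Q(\alpha)=n(n+1)\int_Z\sigma\bar\sigma\,\alpha^{n-1}.
\end{equation}
The argument of Lemma~\ref{lem:isotropic}, applied with a K\"ahler form of $Z$, shows that $g^*\sigma$ vanishes on a resolution of every component of every fibre of $h$. Thus $g^*\sigma\cdot g^*\delta=0$ in the cohomology of $Z$. So \eqref{eq:Q} takes the same value at $\omega+t\delta$ and at $\omega$.
\end{proof}

\begin{lem}\label{lem:cartier}
Assume that $d=1$. Let $D\neq0$ be a mobile effective $\IQ$-Cartier divisor disjoint from the general member. Then $D$ has non-negative degree on every curve in $X$, and $\epsilon$ is an isomorphism.
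\end{lem}

\begin{proof}
Let $\delta$ be the class of $D$, so that $q(\delta)\geq0$ and $q(\delta,\omega)>0$. By Lemma~\ref{lem:moishezon} there is a bimeromorphic morphism $B\to\gB$ from a projective manifold. Let $U$ be the normalised graph of the induced family of cycles, with projections $p\colon U\to B$ and $e\colon U\to X$. It is irreducible and finite over $X\times B$, hence K\"ahler. The fibres of $p$ are connected of pure dimension $n$.

\emph{Step 1: $e^*D$ is a pullback from $B$.}
No component of $e^*D$ dominates $B$. By equidimensionality each one maps onto a divisor. Let $D_B$ be the largest $\IQ$-divisor on $B$ for which
\[
E=e^*D-p^*D_B
\]
is effective. Then $E$ is $\IQ$-Cartier, and $\Supp E$ does not contain the fibre over a general point of any prime divisor of $B$. We claim that $E=0$.

Let $C\subset B$ be a general complete intersection curve, and let $Z$ be its preimage in a resolution of $U$. By Bertini's theorem $Z$ is a connected manifold of dimension $n+1$, and Lemma~\ref{lem:volume} applies to it. The coefficient of $t^2$ in \eqref{eq:volume} gives
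\[
\int_ZE^2\omega^{n-1}=\int_Z\delta^2\omega^{n-1}\geq0 .
\]
On the other hand, if $\sum m_aG_a$ is a fibre of $Z\to C$, then as in Zariski's lemma
\[
\Bigl(\sum_a c_am_aG_a\Bigr)^2\omega^{n-1}=-\sum_{a<b}(c_a-c_b)^2\,m_am_b\;G_a\,G_b\,\omega^{n-1}\leq0 .
\]
So the intersection form defined by $\omega^{n-1}$ is negative semi-definite on divisors supported in fibres, and $E$ lies in its kernel.

Every irreducible component $M$ of a fibre $p^{-1}(c)$, $c\in C$, is the image of some $G_a$. Hence $\int_ME\,\omega^{n-1}=0$. As $M$ is finite over $X$ and $E$ is effective and $\IQ$-Cartier, $M$ is either contained in $\Supp E$ or disjoint from it. By connectedness the same holds for the whole fibre $p^{-1}(c)$. If $E\neq0$, then $C$ passes through a general point $c$ of a component of $p(\Supp E)$. This fibre meets $\Supp E$ without being contained in it, a contradiction.

\emph{Step 2: positivity of $D_B$.}
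Now let $C\subset B$ be any irreducible curve. Let $Z$ be a resolution of a component of $p^{-1}(C)$ that dominates $C$. By Lemma~\ref{lem:isotropic} and Step~1, Lemma~\ref{lem:volume} applies to the map from $Z$ to the normalisation of $C$. Let $v>0$ be the integral of $\omega^n$ over its general fibre. The coefficient of $t$ in \eqref{eq:volume} gives
\[
(n+1)\,q(\omega)\,v\,(D_B\cdot C)=2q(\delta,\omega)\int_Z\omega^{n+1}.
\]
Thus $D_B\cdot C\geq0$. If $C$ is not contracted in $\gB$, the corresponding cycles sweep out a subvariety of dimension $n+1$. We can then choose $Z$ generically finite over its image in $X$, and obtain $D_B\cdot C>0$.

\emph{Step 3: conclusion.}
The preimages under $e$ of points and curves are projective. In particular every curve in $X$ is the image of a curve in $U$, which gives the first assertion. If $\epsilon$ had a fibre of positive dimension, some fibre of $e$ would contain a curve $C'$ not contracted in $\gB$. Then $0=e^*D\cdot C'=D_B\cdot p_*C'>0$, which is absurd. So $\epsilon$ is finite and bimeromorphic, hence an isomorphism.
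\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holo}]
Let $D$ be given by Lemma~\ref{lem:moishezon}, and $\mu\colon X^-\to X$ by Lemma~\ref{lem:small}. By Lemma~\ref{lem:cartier} for $X^-$, the divisor $D^-$ is non-negative on all curves. Since $-D^-$ is $\mu$-ample, $\mu$ is an isomorphism. So Lemma~\ref{lem:cartier} applies to $X$ itself.
\end{proof}

\section{Irreducible factors and their products}\label{sec:prod}

\subsection{A single factor}
As in \cite{GLR13}, we pass to a very general deformation of the pair $(X,L)$. The last step below is related to the treatment of non-algebraic manifolds in \cite{AC}.

\begin{prop}\label{prop:factor}
Let $X$ be primitive with $\hat\pi_1(X_\reg)=1$. Then every Lagrangian torus $L\subset X_\reg$ is a smooth fibre of a holomorphic Lagrangian fibration.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:holo} it suffices to show that $d=1$. Suppose there is a counterexample.

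\emph{Step 1: an extremal counterexample.}
The restriction $H^2(X,\IQ)\to H^2(X_\reg,\IQ)$ is injective. Indeed, on a resolution a class $\alpha$ in the kernel is a combination of exceptional divisors. So $\int\alpha\beta^{2n-1}=0$ for all $\beta\in H^2(X,\IQ)$, and $\alpha=0$ by (P1).

We may therefore fix the value of $b_2(X_\reg)$ and choose a counterexample with $b_2(X)$ maximal. On any such extremal counterexample, every Weil divisor is $\IQ$-Cartier. Otherwise Lemma~\ref{lem:small} would give a variety with larger $b_2$, the same $d$, and the same $\pi_1$ and $b_2$ of the regular locus.

\emph{Step 2: a very general deformation.}
Let $K$ be the kernel of $H^2(X,\IQ)\to H^2(L,\IQ)$. Then $K_\IC$ contains $\sigma$ and $\bar\sigma$. Let $\Sigma$ be the germ at $[\sigma]$ of $\{q=0\}\cap\IP(K_\IC)$; it is smooth because $q(\sigma,\bar\sigma)\neq0$. By (P2) it carries a locally trivial family $(X_s,\sigma_s)$. Lemma~\ref{lem:deform} applies to the regular loci and to every smooth member. In particular $L$ deforms to Lagrangian tori $L_s\subset X_{s,\reg}$.

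We claim that $d(X_s,L_s)>1$ for $s$ near the base point. Take two distinct smooth members through a point $x\in X^\circ$, and join them to $[L]$ by paths in $\gB^\circ$. The relative Douady space is smooth over $\Sigma$ along these paths. So the small deformations of both members in $X_s$ belong to the family of $L_s$. By Lemma~\ref{lem:deform}, every point of $X_s$ near $x$ lies on a small deformation of each of the two. This proves the claim. Hence $(X_s,L_s)$ is again an extremal counterexample.

The complexification of a rational subspace that contains all $\sigma_s$ also contains $\sigma^\perp\cap K_\IC$ and $\bar\sigma$, and thus all of $K_\IC$. There are only countably many rational subspaces. Replacing $X$ by a very general $X_s$, we may assume that
\begin{equation}\label{eq:K}
K\text{ is the smallest subspace of }H^2(X,\IQ)\text{ whose complexification contains }\sigma .
\end{equation}

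\emph{Step 3: the contradiction.}
By Proposition~\ref{prop:HW} there is a prime divisor $D$ disjoint from a general member $L'$. It is $\IQ$-Cartier, and its class lies in $K$. By Lemma~\ref{lem:isotropic} and \eqref{eq:K}, this class vanishes on a resolution of every component of every member. Each such component is therefore contained in $D$ or disjoint from it. Members are connected, so every member that meets $L'$ is disjoint from $D$.

The union $W$ of the members meeting $L'$ is a compact analytic subset. Since $d>1$, each point of $L'\cap X^\circ$ lies on a smooth member other than $L'$. Hence $W$ contains infinitely many smooth members, and $\dim W>n$. This contradicts Lemma~\ref{lem:large}.
\end{proof}

\subsection{Products}
We will use a fact from linear algebra. Let $W$ be a Lagrangian subspace of a sum $V'\oplus V''$ of symplectic vector spaces, and let $W'$ be its projection to $V'$. Then
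\begin{equation}\label{eq:linalg}
(W')^\perp=W\cap V'\subset W' .
\end{equation}

\begin{theo}\label{thm:product}
Let $X=T\times X_1\times\dots\times X_k$ be a product as in Theorem~\ref{thm:decomp}. Then every Lagrangian torus $L\subset X_\reg$ is a product of Lagrangian tori in the factors, and is a smooth fibre of a product of holomorphic Lagrangian fibrations.
\end{theo}

\begin{proof}
The second assertion follows from the first and Proposition~\ref{prop:factor}, since a torus embedded in $T$ is a translate of a subtorus. We prove the first by induction on $\dim X$, and may assume $k\geq1$. Let $p_0,\dots,p_k$ be the projections.

\emph{Step 1: the torus factor.}
After a translation, $T_1=p_0(L)$ is a subtorus of $T$. Let $V_1$ be its Lie algebra. By \eqref{eq:linalg}, at each point of $L$ the vectors of $\operatorname{Lie}T$ tangent to $L$ are those in $V_1^\perp\subset V_1$. So the identity component $T_2$ of the stabiliser of $L$ in $T$ is a subtorus with Lie algebra $V_1^\perp$. The quotient $L/T_2$ is a Lagrangian torus in $(T_1/T_2)\times\prod X_i$. If $T_2\neq0$, it is a product by induction, and then so is $L$.

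We may thus assume that $L\to T$ is surjective. Replacing $T$ by the Stein factorisation of this map, we may also assume that its fibres are connected. Then $\pi_1(L)$ has dense image in $\hat\pi_1(X_\reg)=\hat\pi_1(T)$.

\emph{Step 2: some prime divisor $D$ misses the general member.}
If $d>1$, this follows from Proposition~\ref{prop:HW}, as Step~1 excludes case (b). If $d=1$, we use Lemma~\ref{lem:moishezon}. A holomorphic $2$-form on $X_\reg$ can be written as $\tau_0+\sum_{i\geq1}c_i\sigma_i$, where $\tau_0$ is a form on $T$. Suppose that its kernel contains a tangent space of $L$. This space surjects onto $\operatorname{Lie}T$, and by \eqref{eq:linalg} it has non-zero projection to every other factor. So the form is zero.

\emph{Step 3: splitting off a factor.}
Choose resolutions $Y_i\to X_i$, put $Y_0=T$, and let $\widetilde D$ be the strict transform of $D$ in $\prod Y_i$. Restricting $\widetilde D$ to general slices gives effective divisors $D_i$ on $Y_i$. As $H^1(Y_i,\IQ)=0$ for $i\geq1$, the K\"unneth formula gives $[\widetilde D]=\sum_i[p_i^*D_i]$.

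A general member $L'$ misses $\widetilde D$ and is not contained in any $p_i^*D_i$. Taking degrees with respect to a K\"ahler class, we see that it misses every $p_i^*D_i$. In particular $D_0=0$, since $L'$ surjects onto $T$ as $L$ does. From $\int_{\widetilde D}\omega^{2n-1}>0$ it follows that some $D_i$, $i\geq1$, has a component that is not exceptional over $X_i$. Its image is a divisor in $X_i$ disjoint from $p_i(L')$. By Lemma~\ref{lem:large}, $\dim p_i(L')\leq\frac12\dim X_i$.

Now \eqref{eq:linalg} shows that the tangent spaces of $L'$ have Lagrangian projections to $X_i$. So $\sigma_i$ vanishes on $L'$. This is a cohomological condition, so $\sigma_i$ vanishes on $L$ as well, and hence so does $\sigma-\sigma_i$. The projections of $L$ to $X_i$ and to the product of the other factors are therefore isotropic. For dimension reasons $L$ is their product. Being factors of a torus, both are smooth tori, and we conclude by induction.
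\end{proof}

\section{Arbitrary symplectic varieties}\label{sec:main}

\begin{theo}\label{thm:main}
Let $X$ be a symplectic variety and $L\subset X_\reg$ a Lagrangian torus. Then there are a quasi-\'etale cover $X'\to X$ of degree $d(X,L)$ and a holomorphic Lagrangian fibration on $X'$ with a smooth fibre that maps isomorphically onto $L$.
\end{theo}

\begin{proof}
Let $\widetilde X\to X$ be the cover of Theorem~\ref{thm:decomp}, with Galois group $\Gamma$. Let $\widetilde L$ be a connected component of the preimage of $L$. It is a Lagrangian torus, and by Theorem~\ref{thm:product} it is a smooth fibre of a Lagrangian fibration $\tilde f\colon\widetilde X\to\widetilde B$.

Let $\Gamma_0\subset\Gamma$ be the subgroup of elements that permute the fibres of $\tilde f$. If $g\in\Gamma$ maps one smooth fibre onto a smooth fibre, then $g\in\Gamma_0$. Indeed, the small deformations of a smooth fibre are the nearby fibres, so $\tilde f\circ g$ is constant on these. By the identity theorem and the openness of $\tilde f$, it is constant on all fibres. In particular, $\Gamma_0$ contains the stabiliser of $\widetilde L$.

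Put $X'=\widetilde X/\Gamma_0$, and let $f\colon X'\to\widetilde B/\Gamma_0$ be the induced Lagrangian fibration. The image $L'$ of $\widetilde L$ is a fibre of $f$. Both $L'$ and $L$ are the quotient of $\widetilde L$ by its stabiliser. So $X'\to X$ maps a neighbourhood of $L'$ isomorphically onto a fibred neighbourhood of $L$. The fibres of $f$ near $L'$ are compact, connected and $n$-dimensional, so they are the fibres of this neighbourhood. As the base of $f$ is normal, the two fibrations agree near $L'$. Hence $L'$ is a smooth fibre.

It also follows that the general fibres of $f$ map isomorphically onto the general members. Distinct general fibres have distinct images, by the property of $\Gamma_0$ shown above. Thus $X'\to X$ has degree $d(X,L)$.
\end{proof}

\begin{theo}\label{thm:nocover}
Let $X$ be a symplectic variety and $L\subset X_\reg$ a Lagrangian torus. Then $L$ is a smooth fibre of a holomorphic Lagrangian fibration on $X$ in each of the following cases:
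\begin{enumerate}
\item[(i)] $\hat\pi_1(X_\reg)=1$;
\item[(ii)] $X$ is irreducible;
\item[(iii)] $X$ is primitive of dimension four.
\end{enumerate}
\end{theo}

For (iii) we need an observation of Amerik that is also central to \cite{GLR14}.

\begin{lem}[{\cite[Lem.~5.3]{GLR14}}]\label{lem:amerik}
If three Lagrangian planes in a four-dimensional symplectic vector space pairwise meet in lines, then they have a line in common.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:nocover}]
Case (i) is immediate from Theorem~\ref{thm:main}. In the other cases we keep the notation of its proof and show that $\Gamma_0=\Gamma$. Note that any two of the tori $g\widetilde L$, $g\in\Gamma$, are equal or disjoint.

\emph{Suppose that $\widetilde X=X_1$ has a single factor and no torus part.} This covers (ii). The space $\widetilde B$ is K\"ahler, being a normal image of a K\"ahler space under a proper open map \cite{Va}. Let $\delta$ be the pullback of a K\"ahler class. Then $\delta^{n+1}=0$, so $q(\delta)=0$, and $\delta^n$ is dual to a positive multiple of $[\widetilde L]$.

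Let $g\widetilde L\neq\widetilde L$ and put $\delta'=(g^{-1})^*\delta$. The two tori are disjoint, so
\[
c\,\bigl(2q(\delta,\delta')\bigr)^n=\int(\delta+\delta')^{2n}=\binom{2n}{n}\int\delta^n\delta'^{\,n}=0 .
\]
Since $q$ has only one positive direction on $H^{1,1}(\widetilde X,\IR)$, the classes $\delta$ and $\delta'$ are proportional. Hence $\tilde f$ contracts the image under $g$ of every smooth fibre, and $g\in\Gamma_0$.

It remains to treat (iii) when $\widetilde X$ is a product of two surfaces or a torus. Every $\Gamma$-invariant $2$-form is a multiple of $\sigma$.

\emph{Suppose that $\widetilde X$ is $T\times X_1$ or $X_1\times X_2$, with two-dimensional factors.} The two summands of $\sigma$ span the only two lines of degenerate $2$-forms. So $\Gamma$ permutes these summands and the corresponding factors. Some element must exchange them, which rules out $T\times X_1$.

Each $g\widetilde L$ is a product of smooth fibres of a pair $(\phi_g,\psi_g)$ of elliptic fibrations on $X_1$ and $X_2$. Fibres of distinct elliptic fibrations on a surface always meet. Hence any two of these pairs agree in at least one entry. It follows that one entry is the same for all $g$: if $(\phi,\psi)$ and $(\phi,\psi')$ occur with $\psi\neq\psi'$, then every pair has first entry $\phi$. As some element of $\Gamma$ exchanges the factors, both entries are constant. Thus $\Gamma_0=\Gamma$.

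\emph{Suppose that $\widetilde X$ is a torus,} with Lie algebra $V$. Let $W\subset V$ be the tangent plane of $\widetilde L$. Translates of complementary subtori always meet, so any two of the planes $gW$ have non-zero intersection. Assume that they are not all equal. By Lemma~\ref{lem:amerik} their intersection is then a line $\ell$, which is $\Gamma$-invariant. Choose an invariant complement $\ell'$ of $\ell^\perp$. Then $\ell\oplus\ell'$ and its orthogonal are invariant symplectic planes. This yields two independent invariant $2$-forms, a contradiction. So $W$ is invariant and $\Gamma_0=\Gamma$.
\end{proof}

\section{Counterexamples}\label{sec:ex}

\begin{theo}\label{thm:counter}
For every $n\geq3$ there is a projective primitive symplectic variety $X$ of dimension $2n$ with terminal quotient singularities, and a Lagrangian torus $L\subset X_\reg$ that is not a fibre of any meromorphic Lagrangian fibration. For $n=3$ one can choose $X$ of Picard number one, so that $X$ has no almost holomorphic Lagrangian fibration at all.
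\end{theo}

\begin{proof}
Let $S$ be the double cover of $\IP^1\times\IP^1$ given by
\[
w^2=x^4y^4+x^4+y^4+2 .
\]
The branch curve is smooth, so $S$ is a K3 surface. The functions $x$ and $y$ define two elliptic fibrations $\phi$ and $\psi$. The involutions
\[
a(x,y,w)=(y,x,-w),\qquad c(x,y,w)=(-x,-y,w)
\]
preserve the form $dx\wedge dy/w$ and generate a group $H\cong(\IZ/2)^2$.

Both examples have the form $X=S^n/G$. Here $G$ is a finite group of symplectic automorphisms that permutes the factors transitively, and non-trivial elements have fixed loci of codimension at least four. Such a quotient is primitive, and it is terminal by the Reid--Tai criterion. If a Lagrangian torus $\widetilde L\subset S^n$ satisfies
\begin{equation}\label{eq:disjoint}
g\widetilde L\cap\widetilde L=\emptyset\qquad\text{for all }g\neq1,
\end{equation}
then it maps isomorphically onto a Lagrangian torus $L\subset X_\reg$.

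\emph{All dimensions.} Let $G=\IZ/n$ permute the factors cyclically. An element of order $m>1$ has fixed locus of codimension $2n(1-1/m)\geq4$. Put
\[
\widetilde L=F\times E_2\times\dots\times E_n,
\]
where $F$ is a smooth fibre of $\psi$ and the $E_i$ are distinct smooth fibres of $\phi$. Let $g\neq1$. As $n\geq3$, there is a position in which neither $\widetilde L$ nor $g\widetilde L$ has the factor $F$. In this position they have distinct fibres of $\phi$, so \eqref{eq:disjoint} holds.

The general fibres of the $n$ translates of $\psi\times\phi\times\dots\times\phi$ all map to deformations of $L$, and they have different tangent spaces at a general point. Hence $d(X,L)=n$, and Remark~\ref{rem:mero} applies.

\emph{Picard number one.} Let $\theta$ be an automorphism of $H$ of order three, and let $h\in H$ act on $S^3$ as $(h,\theta h,\theta^2h)$. Together with the cyclic permutations of the factors, this generates a group $G\cong A_4$. Its involutions have finitely many fixed points, and its elements of order three fix surfaces.

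Let $E_1,E_2,E_3$ be smooth fibres of $\phi$ such that the six fibres $E_i$, $cE_i$ are distinct, and put $\widetilde L=E_1\times E_2\times E_3$. Condition \eqref{eq:disjoint} is clear for the cyclic permutations. Every other $g\neq1$ involves $c$ in some position. There $\widetilde L$ and $g\widetilde L$ have disjoint factors $E_i$ and $cE_j$, so \eqref{eq:disjoint} holds again.

We now deform $S$. Put $\eta=[E_1]+[aE_1]$, an invariant class with $\eta^2=4$, and let $K=H^2(S,\IQ)^H\cap\eta^\perp$. Consider the small deformations $S_s$ with period $\sigma_s\in K_\IC$. They form part of the fixed locus of $H$ in the Kuranishi space, so $H$ acts symplectically on this family. We have $\sigma_s\cdot[E_i]=\frac12\sigma_s\cdot\eta=0$. By Lemma~\ref{lem:deform} the curves $E_i$ deform along, and \eqref{eq:disjoint} persists. The surfaces $S_s$ are projective because $\eta^2>0$.

For very general $s$, as in \eqref{eq:K}, every rational $(1,1)$-class is orthogonal to $K$. The invariant ones are therefore multiples of $\eta$. For $X=S_s^3/G$ we have $H^2(X,\IQ)\cong H^2(S_s,\IQ)^H$ as Hodge structures. So $X$ has Picard number one. As $X$ is $\IQ$-factorial, every non-zero effective divisor is ample and meets every curve. This excludes almost holomorphic Lagrangian fibrations. By Lemma~\ref{lem:moishezon} it also gives $d(X,L)>1$, and Remark~\ref{rem:mero} applies again.
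\end{proof}

Two further examples show that the remaining hypotheses are needed.

\begin{rem}
Primitivity cannot be dropped from Theorem~\ref{thm:nocover}(iii), even for smooth $X$. Let $C$ and $C'$ be elliptic curves and $\tau\in C'$ a point of order two. Let $X$ be the quotient of $S\times C\times C'$ by the free symplectic involution $(a,\mathrm{id},+\tau)$. The torus $E_1\times C\times\{0\}$ is disjoint from its image under the involution, so it embeds in $X$ as a Lagrangian torus $L$. Since $a$ exchanges $\phi$ and $\psi$, we have $d(X,L)=2$.
\end{rem}

\begin{rem}
Theorem~\ref{thm:main} fails for tori that meet the singular locus. Take an elliptic K3 surface with a section and a cuspidal fibre, and let $X$ be obtained by contracting the section. A small loop around the section is contractible in the cuspidal fibre minus its point on the section. So $X_\reg$ is simply connected, and $X$ has no non-trivial quasi-\'etale cover. A smooth fibre maps isomorphically onto an elliptic curve in $X$ of self-intersection $\frac12$. This curve is not a fibre of a holomorphic fibration.
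\end{rem}

\end{document}
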